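\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ISi}{\mathsf{I}\Sigma}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\imp}{\rightarrow}
\newcommand{\eqv}{\leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Axiomatizing provable $n$-provability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolmakov and Beklemishev described the sentences whose $(n+1)$-provability in an arithmetical theory $S$ can be proved in a theory $T$. If $T$ is $\Sigma^0_{n+2}$-regular with ordinal $\alpha$, they are the theorems of $1+\alpha$ times iterated relativized local reflection over $S$. We give a short proof of this theorem that is the same for all $n\geqslant 0$. Its main point is that the transfinite induction step amounts to two applications of the case $T=\EA$. That case is proved by deleting one formula from a cut-free derivation. The argument can be formalized in $\EA^+$ for every $S$ containing $\EA$.
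\end{abstract}

\section{Introduction}

A sentence is \emph{$n$-provable} in a theory $S$ if it follows from the axioms of $S$ and true $\Pi_n$-sentences. Let $[n]_S\phi$ express this in arithmetic. Each metatheory $T$ then determines a recursively enumerable extension of $S$,
$$
C^n_S(T) := \{\phi \mid T\vdash [n]_S\phi\}.
$$

Kolmakov and Beklemishev~\cite[Theorems 1 and 2]{KB} axiomatized these theories by progressions of local reflection principles. They proved that
$$
C^{n+1}_S(T)\equiv \Rfn^n(S)_{1+\alpha}
$$
whenever $T$ has the same $\Sigma_{n+2}$-consequences as $\Rfn^n_{\Sigma_{n+2}}(\EA)_\alpha$. For instance, $C^1_\PA(\PA)$ is obtained from $\PA$ by iterating local reflection $\varepsilon_0$ times.

Their proof has three separate parts. A conservation theorem for progressions, quoted from~\cite{Bek03}, replaces partial reflection by full reflection. A commutation lemma, proved by reflexive induction with a case analysis over the subsets of a finite set of reflection axioms, moves $C^{n+1}_S$ inside the progression. Finally, $C^{n+1}_S(\EA)$ is identified with $S+\Rfn^n(S)$. For $n=0$ this last part uses successive least counterexamples to a Herbrand disjunction. For $n>0$ it uses either submodels of definable elements or Skolem functions interpreted in $\ISi_n$. The method of definable elements was developed further by Kolmakov~\cite{Kol}.

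We show that the last part, stated also for partial reflection, makes the other two unnecessary. It holds for an arbitrary theory $V$ in place of $S$, and it translates provability from reflection over $V$ into $\EA$-provability of a single sentence:
$$
V+\Rfn^n(V)\vdash\phi \iff \EA\vdash [n+1]_V\phi .
$$
Now suppose that $U$ provably axiomatizes $C^{n+1}_S(T)$. Unfolding the definitions shows that $[n+1]_T[n+1]_S\phi$ is equivalent to $[n+1]_U\phi$. Taking first $V=T$ and then $V=U$, we see that $T+\Rfn^n(T)$ proves $[n+1]_S\phi$ exactly when $U+\Rfn^n(U)$ proves $\phi$. This is the induction step, for both inclusions at once. The case of $\EA$ itself has a short syntactic proof that needs neither definable elements nor Skolem functions. As a result, the formalized theorem does not need the hypothesis $\ISi_n\subseteq S$ made in~\cite{KB}.

To our knowledge this reduction of the induction step to the base case is new. Its ingredients have close predecessors. The treatment of the cut-free derivation follows Beklemishev's proof of the reduction property~\cite{Bek03} (see also~\cite[Section 4]{BP}). Our base case could be deduced from that property, but we prove it directly. Parameters are removed under $[n]$ much as definable parameters are in~\cite[Proposition 3.2]{Kol}. The easy half of the base case goes back to Feferman~\cite{Fef} and is Lemma~3.5 of~\cite{KB}; the passage from $\EA^+$ to $\EA$ is as in their Corollary~3.3. Lemma~\ref{lm:nest} below is a variant of a computation in the proof of their Lemma~6.2, where the outer modality is $[n]$. The use of L\"ob's theorem in place of transfinite induction is a form of Schmerl's reflexive induction~\cite{Schm}.

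Section 2 fixes the notation and lists the standard facts we rely on. Section 3 deals with nested provability, Section 4 with the case of $\EA$, and Section 5 with the general case.

\section{Preliminaries}

\emph{Elementary arithmetic} $\EA$ is formulated with $\leqslant$ and a symbol for $2^x$, and has induction for bounded (\emph{elementary}) formulas. We take its axioms to be $\Pi_1$-sentences, writing induction as the universal closure of
$\delta(0)\wedge\forall x<y\,(\delta(x)\imp\delta(x+1))\imp\delta(y)$.
The theory $\EA^+$ has one more axiom, stating that the superexponential function $2^x_y$ is total. We call a formula $\Sigma_k$ or $\Pi_k$ also when it is only $\EA$-provably equivalent to one of that form.

A \emph{theory} $V$ is given by an elementary formula numerating its axioms and is assumed to contain $\EA$, verifiably in $\EA$. Its proof and provability predicates are $\Prf_V$ and $\Box_V$, and $\bar x$ is the numeral of $x$. A numeration may have a parameter, such as the index of a progression. Formalized statements about $V$ are then understood to be universally quantified over this parameter. We write $U\equiv V$ if $U$ and $V$ prove the same sentences, and $U\equiv_\Gamma V$ if they prove the same sentences of the class $\Gamma$. In arithmetic, $C^k_S(T)\equiv U$ stands for $\forall\phi\,(\Box_T[k]_S\phi\eqv\Box_U\phi)$.

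Put $[0]_V:=\Box_V$. For $k>0$ let $\True_{\Pi_k}$ be the usual $\Pi_k$ truth definition for $\Pi_k$-sentences, and put
$$
[k]_V\phi := \exists z\,\bigl(\True_{\Pi_k}(z)\wedge\Box_V(\True_{\Pi_k}(\bar z)\imp\phi)\bigr).
$$
We use the following textbook facts (see~\cite{Bek05}, and \cite[Chapter V]{HP} for the second).
\begin{enumerate}
\item Provably in $\EA$, the predicate $[k]_V$ is closed under modus ponens, and $[k]_V\phi$ implies $[k+1]_V\phi$. Moreover, $\EA\vdash\sigma(x_1,\dots,x_m)\imp[k]_V\sigma(\bar x_1,\dots,\bar x_m)$ for each $\Sigma_{k+1}$-formula $\sigma$ (\emph{$\Sigma_{k+1}$-completeness}). Verifiably in $\EA$, these proofs depend elementarily on the formulas involved.
\item $\EA^+$ proves that every sequent derivable in Tait's one-sided calculus for predicate logic has a cut-free derivation.
\item If $\EA^++\Box_{\EA^+}H\vdash H$ for a sentence $H$, then $\EA^+\vdash H$ (\emph{L\"ob's theorem}).
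\end{enumerate}

The \emph{relativized local reflection schema} $\Rfn^n_\Gamma(V)$ consists of the sentences $[n]_V\psi\imp\psi$ with $\psi\in\Gamma$. We omit $\Gamma$ if it is the class of all sentences, and $n$ if it is $0$. Observe that $\EA+\Rfn^n(V)$ contains $V$.

Fix an \emph{elementary well-ordering} $(D,\prec)$, that is, a well-ordering given by elementary formulas and provably linear in $\EA$. For a schema $R=\Rfn^n_\Gamma$, the \emph{progression} $R(V)_\alpha$ is defined by the fixed point lemma so that, provably in $\EA$, its axioms are
$$
R(V)_\alpha = V+\{R(R(V)_\beta)\mid\beta\prec\alpha\}.
$$
The theories $R(V)_\beta$ provably increase with $\beta$, so the schemata $R(R(V)_\beta)$ grow stronger over $\EA$. Taking the largest index used in a given proof, we obtain in $\EA$: if $\alpha$ has a predecessor, then
\begin{equation}\label{eq:union}
R(V)_\alpha\vdash\phi \iff \exists\beta\prec\alpha\ \ V+R(R(V)_\beta)\vdash\phi .
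\end{equation}
The index $1+\alpha$ refers to the ordering $1+D$, which has a new least element $0$. In a natural notation system it may equally be computed within $D$. We only use that, provably in $\EA$, the element $0$ is least and the predecessors of $1+\alpha$ are $0$ and the elements $1+\beta$ with $\beta\prec\alpha$.

The \emph{$\Sigma^0_{n+2}$-ordinal} $|T|_{\Sigma^0_{n+2}}$ is the supremum of those $\beta$ for which $T$ contains $\Rfn^n_{\Sigma_{n+2}}(\EA)_\beta$. The theory $T$ is \emph{$\Sigma^0_{n+2}$-regular} if, for some $\alpha\in D$,
\begin{equation}\label{eq:reg}
T\equiv_{\Sigma_{n+2}}\Rfn^n_{\Sigma_{n+2}}(\EA)_\alpha
\end{equation}
(see~\cite{BV,KB}). This $\alpha$ is necessarily $|T|_{\Sigma^0_{n+2}}$. Indeed, stage $\alpha$ has $\Sigma_{n+2}$ axioms, so $T$ contains it. If $T$ contained a later stage, then by \eqref{eq:reg} stage $\alpha$, which is sound, would prove its own consistency.

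From now on $n\geqslant0$ is fixed and $\tau(z)$ abbreviates $\True_{\Pi_{n+1}}(z)$.

\section{Nested $(n+1)$-provability}

An axiomatization of $C^{n+1}_S(T)$ remains correct when the true $\Pi_{n+1}$-sentences are added on both sides.

\begin{lemma}\label{lm:nest}
Provably in $\EA$, if $C^{n+1}_S(T)\equiv U$, then for every sentence $\phi$,
$$
[n+1]_T[n+1]_S\phi\eqv[n+1]_U\phi .
$$
\end{lemma}
\begin{proof}
For each $\Pi_{n+1}$-sentence $\theta$ we have
$$
\EA\vdash(\theta\imp[n+1]_S\phi)\eqv[n+1]_S(\theta\imp\phi).
$$
This follows from $\Sigma_{n+2}$-completeness. If $\theta$ holds, then $[n+1]_S\theta$, and both sides are equivalent to $[n+1]_S\phi$. If $\theta$ fails, then $[n+1]_S\neg\theta$, and both sides hold. This proof is elementary in $\theta$ and $\phi$. So, reasoning in $\EA$ under the hypothesis of the lemma, we get for every $z$
$$
\Box_T(\tau(\bar z)\imp[n+1]_S\phi)
\iff \Box_T[n+1]_S(\tau(\bar z)\imp\phi)
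\iff \Box_U(\tau(\bar z)\imp\phi).
$$
Now conjoin the first and the last formula with $\tau(z)$ and quantify $z$ existentially.
\end{proof}

\section{Provable $(n+1)$-provability in $\EA$}

The following lemma is the only place where individual reflection axioms are examined.

\begin{lemma}\label{lm:base}
Let $\Gamma$ be $\Sigma_{n+2}$ or the class of all sentences, and let $V$ be a theory. Provably in $\EA^+$, the following are equivalent for every sentence $\phi\in\Gamma$:
\begin{itemize}
\item[(i)] $\EA+\Rfn^n_\Gamma(V)\vdash\phi$;
\item[(ii)] $\EA\vdash[n+1]_V\phi$;
\item[(iii)] $\EA^+\vdash[n+1]_V\phi$.
\end{itemize}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). In $\EA$, the sentence $[n]_V\psi$ implies $[n+1]_V\psi$, and its negation implies $[n+1]_V\neg[n]_V\psi$ by $\Sigma_{n+2}$-completeness. In both cases $[n+1]_V([n]_V\psi\imp\psi)$. Thus $C^{n+1}_V(\EA)$ contains every reflection axiom. It also contains $\EA$ and is deductively closed.

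\smallskip
(ii)$\Leftrightarrow$(iii). It suffices to derive $[1]_V\bot$ in $\EA$ from the assumption that some value $2^x_y$ does not exist. The true $\Pi_1$-sentence ``$2^{\bar x}_{\bar y}$ does not exist'' is then $1$-provable in $V$. But $V$ refutes it by applying exponentiation $y$ times, and this refutation has elementary size.

\smallskip
(ii)$\Rightarrow$(i). We show that $W:=\EA+\Rfn^n_\Gamma(V)+\neg\phi$ is inconsistent. Let $\pi(x)$ be a prenex $\Pi_{n+1}$-formula saying that $x$ codes a pair $\langle z,p\rangle$ with $\tau(z)$ and $\Prf_V(p,\gn{\tau(\bar z)\imp\phi})$. Then (ii) says that $\EA\vdash\exists x\,\pi(x)$. Since $V$ proves $\pi(\bar x)\imp\tau(\bar z)$ whenever $x=\langle z,p\rangle$, we also have
\begin{equation}\label{eq:pi}
\EA\vdash\pi(x)\imp\Box_V(\pi(\bar x)\imp\phi).
\end{equation}

We claim that, for every $\Pi_{n+1}$-formula $\gamma(a)$ and term $t(a)$, where $a$ is a list of variables,
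\begin{equation}\label{eq:rule}
W\vdash\gamma(a)\vee\pi(t(a))\quad\Longrightarrow\quad W\vdash\gamma(a).
\end{equation}
Let $\eta$ be the $\Pi_{n+1}$-sentence $\forall a\,(\gamma(a)\vee\pi(t(a)))$, and assume $W\vdash\eta$. Reason in $W$. Suppose $\neg\gamma(a)$ and put $b=t(a)$. By $\eta$ we have $\pi(b)$, so \eqref{eq:pi} gives $[n]_V(\pi(\bar b)\imp\phi)$. By $\Sigma_{n+1}$-completeness we have $[n]_V(\neg\gamma(\bar a)\wedge\bar b=t(\bar a))$, and therefore $[n]_V(\eta\imp\pi(\bar b))$. Hence $[n]_V(\eta\imp\phi)$. The formula $\eta\imp\phi$ is a \emph{sentence} of the class $\Gamma$, so local reflection yields $\eta\imp\phi$. This contradicts $\eta$ and $\neg\phi$, and proves \eqref{eq:rule}.

Now take a cut-free derivation of a sequent
$$
\neg A_1,\ \dots,\ \neg A_k,\ \exists x\,\pi(x),
$$
where the $\Pi_1$-sentences $A_i$ are axioms of $\EA$ or equality axioms. For a set $\Delta$ of formulas occurring in it, let $\Delta^-$ be the disjunction of the members of $\Delta$ other than $\exists x\,\pi(x)$; the empty disjunction is $\bot$. By the subformula property, each disjunct is an instance of a subformula of $\pi$, or is bounded, or results from some $\neg A_i$ by instantiating zero or more of its leading unbounded quantifiers. Formulas of the last kind are refutable in $\EA$. Hence $\Delta^-$ is $\Pi_{n+1}$.

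By induction along the derivation, $W\vdash\Delta^-$ for each of its sequents $\Delta$. An inference from $\Delta,\pi(t)$ to $\Delta,\exists x\,\pi(x)$ is covered by \eqref{eq:rule} with $\gamma=\Delta^-$. The logical axioms and all other inferences remain valid when $\exists x\,\pi(x)$ is deleted. For the last sequent we get $W\vdash\neg A_1\vee\dots\vee\neg A_k$, so $W$ is inconsistent.

\smallskip
Finally, the argument goes through in $\EA^+$, where cut elimination is available. The $W$-proof arises from the cut-free derivation by replacing each inference with a piece of proof that depends elementarily on that inference, on $\phi$ and on the numeration of $V$. So the induction above is a bounded one. The proof transformations in the other implications are elementary as well.
\end{proof}

Some non-elementary step is unavoidable here. By the speed-up theorem~\cite[Theorem 3]{KB}, no elementary function turns proofs as in (ii) into proofs as in (i), even for $n=0$ and $V=\EA$.

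\section{Provable $(n+1)$-provability in regular theories}

Fix a theory $S$ and put
$$
T^\alpha:=\Rfn^n_{\Sigma_{n+2}}(\EA)_\alpha,\qquad U^\alpha:=\Rfn^n(S)_{1+\alpha}.
$$
We compare the two progressions by applying Lemma~\ref{lm:base} to their own stages.

\begin{lemma}\label{lm:prog}
Provably in $\EA^+$, $C^{n+1}_S(T^\alpha)\equiv U^\alpha$ for all $\alpha\in D$.
\end{lemma}
\begin{proof}
Let $H$ be the sentence to be proved. By L\"ob's theorem we may reason in $\EA^+$ under the assumption $\Box_{\EA^+}H$. Together with Lemma~\ref{lm:nest}, this assumption gives, for all $\beta\in D$ and all sentences $\phi$,
\begin{equation}\label{eq:ih}
\EA^+\vdash[n+1]_{T^\beta}[n+1]_S\phi\eqv[n+1]_{U^\beta}\phi .
\end{equation}

If $\alpha$ is the least element of $D$, then $T^\alpha\equiv\EA$ and $U^\alpha\equiv\EA+\Rfn^n(S)$, so the claim is Lemma~\ref{lm:base} for $V=S$. Otherwise, since $[n+1]_S\phi$ is a $\Sigma_{n+2}$-sentence,
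\begin{align*}
T^\alpha\vdash[n+1]_S\phi
&\iff\exists\beta\prec\alpha\ \ \EA+\Rfn^n_{\Sigma_{n+2}}(T^\beta)\vdash[n+1]_S\phi
&&\text{by \eqref{eq:union}}\\
&\iff\exists\beta\prec\alpha\ \ \EA^+\vdash[n+1]_{T^\beta}[n+1]_S\phi
&&\text{by Lemma \ref{lm:base}}\\
&\iff\exists\beta\prec\alpha\ \ \EA^+\vdash[n+1]_{U^\beta}\phi
&&\text{by \eqref{eq:ih}}\\
&\iff\exists\beta\prec\alpha\ \ \EA+\Rfn^n(U^\beta)\vdash\phi
&&\text{by Lemma \ref{lm:base}}\\
&\iff U^\alpha\vdash\phi
&&\text{by \eqref{eq:union}.}
\end{align*}
The last step also uses that $\EA+\Rfn^n(U^\beta)$ contains $S$, and that the indices $1+\beta$ with $\beta\prec\alpha$ are cofinal among the predecessors of $1+\alpha$.
\end{proof}

We can now derive Theorem 1 (the case $n=0$) and Theorem 2 of~\cite{KB}, together with their formalized versions.

\begin{theorem}\label{th:main}
Let $n\geqslant0$, let $S$ be any theory, and let $T$ be $\Sigma^0_{n+2}$-regular with $|T|_{\Sigma^0_{n+2}}=\alpha$. Then
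$$
C^{n+1}_S(T)\equiv\Rfn^n(S)_{1+\alpha}.
$$
If $\EA^+$ proves \eqref{eq:reg}, then it also proves this equivalence.
\end{theorem}
\begin{proof}
The sentences $[n+1]_S\phi$ are $\Sigma_{n+2}$, so \eqref{eq:reg} implies $C^{n+1}_S(T)\equiv C^{n+1}_S(T^\alpha)$, verifiably in $\EA$. Both claims follow from Lemma~\ref{lm:prog}, the first because $\EA^+$ is sound.
\end{proof}

Applications to particular theories need only their ordinals. For example, by the results of Beklemishev and Visser~\cite{BV}, condition \eqref{eq:reg} holds for $T=\PA$ and $\alpha=\varepsilon_0$ in the natural notation system. Since $1+\varepsilon_0=\varepsilon_0$, we recover the following result of~\cite{KB}.

\begin{corollary}
For every $n\geqslant0$ and every theory $S$, the theory $C^{n+1}_S(\PA)$ is axiomatized by $\Rfn^n(S)_{\varepsilon_0}$.
\end{corollary}

\end{document}
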